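\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand\id{\mathrm{Id}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\E{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\T{\mathcal{T}}
\newcommand\wT{\widetilde{T}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Bialg{\mathrm{Bialg}}
\renewcommand\Vec{\mathrm{Vec}}

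\begin{document}
\title{Monadic Length vs Combinatorial Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18C15; Secondary 16T10, 18G80}
\keywords{Monadic decomposition, Combinatorial rank, Primitive elements, Strict polynomial functors, t-structures}

\begin{abstract}
Ardizzoni and Menini gave sufficient conditions for an augmentation of a monad to extend along the whole monadic decomposition of an adjunction, and used the extension to define a combinatorial rank. We give a necessary and sufficient condition, and we show that their inequality between rank and monadic length has no converse. We then settle their problem of whether the primitive functor of a symmetric monoidal category has monadic length at most two. Over a field of characteristic zero the length is one. Over any field of positive characteristic it takes each of the values $1,2,\ldots,\infty$. The examples come from a t-structure on the derived category of strict polynomial functors.
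\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider an adjunction $L\dashv R:\A\to\B$, where $\A$ has coequalizers. Passing repeatedly to the Eilenberg-Moore category of the associated monad produces the \emph{monadic decomposition} of $R$, see \cite{MS,AHT}.
\begin{equation*}
\xymatrixcolsep{1.8cm}\xymatrixrowsep{.6cm}
\xymatrix{\A\ar@<.5ex>[d]^{R}&\A\ar@<.5ex>[d]^{R_1}\ar@{=}[l]&\A\ar@<.5ex>[d]^{R_2}\ar@{=}[l]&\cdots\ar@{=}[l]\\
\B\ar@<.5ex>@{.>}[u]^{L}&\B_1\ar@<.5ex>@{.>}[u]^{L_1}\ar[l]_{U_{0,1}}&\B_2\ar@<.5ex>@{.>}[u]^{L_2}\ar[l]_{U_{1,2}}&\cdots\ar[l]}
\end{equation*}
The \emph{monadic length} $\ell(R)$ is the least $N$ for which $L_N$ is fully faithful, or $\infty$ if there is none. The motivating example is the adjunction $\wT\dashv P:\Bialg(\M)\to\M$ given by the tensor bialgebra and the primitive elements in a braided monoidal category $\M$. In this case we write $\ell(\M)$ for $\ell(P)$. The bound $\ell(\M)\leq 2$ is known for vector spaces, where the tower ends at (restricted) Lie algebras \cite{AGM,AGoM}, and for symmetric Milnor-Moore categories \cite{AM1}.

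In \cite{AM2}, Ardizzoni and Menini studied the tower of a general adjunction. Their Theorem 5.1 lists four hypotheses under which an augmentation of the monad $RL$ extends to compatible functors $\Gamma_n:\B\to\B_n$. These functors attach a \emph{combinatorial rank} $\kappa(B)$ to each object of $\B$. For $(\wT,P)$ it counts how often one must divide by primitive elements to get from the tensor algebra to the Nichols algebra, as in \cite{Kh,Ar}. They proved that $\kappa(B)\leq\ell(R)$, and they left open the following problems \cite[Introduction and Remark 7.8]{AM2}.
\begin{enumerate}
\item[(I)] Is $\ell(\M)\leq 2$ whenever $\M$ is symmetric?
\item[(II)] Does a bound on the combinatorial ranks give a bound on $\ell(R)$? More precisely, if all ranks are at most $N$, is $(L_N,R_N)$ idempotent?
\end{enumerate}

We characterize the adjunctions for which the functors $\Gamma_n$ exist, and we answer both questions in the negative. For (I) we find all the possible lengths. As $\M$ ranges over the non-zero symmetric categories which are linear over a field $\Bbbk$ and satisfy the assumptions of \cite[Section 6]{AM2},
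\begin{equation*}
\text{the set of values of }\ell(\M)\text{ is }
\begin{cases}
\{1\}&\text{if }\mathrm{char}(\Bbbk)=0,\\
\{1,2,3,\ldots\}\cup\{\infty\}&\text{if }\mathrm{char}(\Bbbk)>0.
\end{cases}
\end{equation*}
The first line is classical in substance, and the second is our main result.

The idea is the following. In characteristic $p$ the divided power algebra $D$ is not generated in degree one: it has the twisted divided power algebra $D^{(1)}$ as a quotient. We shift Frobenius twists in the derived category of strict polynomial functors by a suitable amount. In the heart of the resulting t-structure, $D$ is generated in degree one, and $D^{(1)}$ maps \emph{into} $D$. This provides an infinite sequence of divided powers, and no finite number of quotients by primitive elements can destroy it.

The construction is modelled on perverse t-structures \cite{BBD}, and it relies on an Ext computation of Franjou, Friedlander, Scorichenko and Suslin \cite{FFSS}. It is known that Lie theory can misbehave in symmetric categories of positive characteristic, since Etingof showed that the PBW theorem may fail there \cite{Et}. Objects of combinatorial rank greater than two are known for non-symmetric braidings \cite[Section 7]{Ar}. We know of no earlier symmetric example of monadic length greater than two.

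\subsection*{Description of main results}

Section \ref{sec:1} fixes the notation and states what we use from \cite{AM2}.

Section \ref{sec:2} deals with general adjunctions. Theorem \ref{thm:split} is the necessary and sufficient condition for the existence of the functors $\Gamma_n$. Theorem \ref{thm:pairs} realizes every pair $1\leq\kappa\leq\ell\leq\infty$ as rank and length, which solves (II).

In Section \ref{sec:3} we build a symmetric monoidal abelian category $\HH$. In Section \ref{sec:4} we show that it has an object of infinite combinatorial rank (Theorem \ref{thm:infinite}).

In Section \ref{sec:5} we truncate $\HH$ to reach every finite length. This leads to the solution of (I) in Theorem \ref{thm:main}. Section \ref{sec:6} records what remains open.

\section{Monadic Decomposition and Combinatorial Rank}\label{sec:1}

We keep an adjunction $L\dashv R:\A\to\B$, with unit $\eta$ and counit $\epsilon$, such that $\A$ has coequalizers. Starting from $(L_0,R_0)=(L,R)$, we let $\B_{n+1}$ be the Eilenberg-Moore category of $R_nL_n$ and $R_{n+1}$ the comparison functor. If the unit $\eta_n$ of $(L_n,R_n)$ is invertible, then $U_{n,n+1}$ is an isomorphism and $\eta_{n+1}$ is invertible too. Hence $\ell(R)\leq n$ if and only if $\eta_n$ is invertible.

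The \emph{adjoint decomposition} of \cite[Section 2]{AM2} describes $\B_n$ inside a simpler category $\B_{[n]}$. Its objects $B_{[n]}=(B,b_0,\ldots,b_{n-1})$ are defined recursively, together with morphisms $\pi_n:LB\to L_nB_{[n]}$. One sets $\pi_0=\id_{LB}$. The next entry is an arbitrary morphism $b_n:RL_nB_{[n]}\to B$, one forms the coequalizer
\begin{equation}\label{eq:coeq}
\xymatrixcolsep{1.8cm}
\xymatrix{LRL_nB_{[n]}\ar@<.5ex>[r]^-{\pi_n\circ Lb_n}\ar@<-.5ex>[r]_-{\epsilon L_nB_{[n]}}&L_nB_{[n]}\ar[r]^-{\pi_{n,n+1}}&L_{n+1}B_{[n+1]},}
\end{equation}
and one sets $\pi_{n+1}=\pi_{n,n+1}\circ\pi_n$. The morphisms of $\B_{[n]}$ are those of $\B$ that commute with all the $b_t$. Put
\[
\iota_n:=R\pi_n\circ\eta B:B\to RL_nB_{[n]}.
\]
By adjunction, a morphism $f$ coequalizes the pair in \eqref{eq:coeq} if and only if $Rf\circ\iota_n\circ b_n=Rf$. In particular
\begin{equation}\label{eq:factor}
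R\pi_{n,n+1}=\iota_{n+1}\circ b_n.
\end{equation}

\begin{theorem}[{\cite[Remark 3.7 and Theorem 4.20]{AM2}}]\label{thm:AM}
The category $\B_n$ identifies with a full subcategory of $\B_{[n]}$, compatibly with the forgetful functors and the functors $L_n$. Under this identification $\iota_n$ underlies $\eta_n$. Moreover:
\begin{enumerate}
\item[1)] If $\iota_n$ is a monomorphism, then $B_{[n]}\in\B_n$.
\item[2)] If $B_{[n+1]}\in\B_{n+1}$, then $b_n$ underlies the structure morphism $R_nL_nB_{[n]}\to B_{[n]}$ in $\B_n$. In particular $b_n\circ\iota_n=\id$.
\end{enumerate}
\end{theorem}

The forgetful functors reflect isomorphisms. So $\ell(R)\leq n$ if and only if $\iota_n$ is invertible for all objects of $\B_n$.

\begin{definition}
A \emph{splitting} of the monadic decomposition is a sequence of functors $\Gamma_n:\B\to\B_n$ with $\Gamma_0=\id$ and $U_{n,n+1}\Gamma_{n+1}=\Gamma_n$. We then set $S_n:=L_n\Gamma_n$ and write $\Gamma_{n+1}B=(\Gamma_nB,\gamma_nB)$, where $\gamma_n:RS_n\to\id$. The \emph{combinatorial rank} $\kappa(B)$ is the least $n$ such that $\iota_n:B\to RS_nB$ is invertible, or $\infty$ if there is none.
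\end{definition}

For a splitting, $\gamma_0$ is an augmentation of $RL$. Also $\gamma_n\circ\iota_n=\id$, whence $\gamma_{n+1}\circ R\pi_{n,n+1}=\gamma_n$ by \eqref{eq:factor}. A splitting is therefore exactly what \cite[Theorem 5.1 and Proposition 5.2]{AM2} produce. Our $\kappa$ agrees with \cite[Definition 7.3]{AM2} by \cite[Lemma 5.3]{AM2}. Clearly $\kappa(B)\leq\ell(R)$.

We call a preadditive braided monoidal category $\M$ \emph{admissible} if it has equalizers, denumerable coproducts and reflexive coequalizers, and its tensor product is additive and preserves them in each variable. By \cite[Section 6]{AM2}, the adjunction $\wT\dashv P$ then exists and $\Bialg(\M)$ has coequalizers. The forgetful functor from $\Bialg(\M)$ to augmented algebras preserves all coequalizers, and the one to $\M$ preserves the reflexive ones.

If $\M$ is abelian, the ideal generated by a subobject of primitives is a bi-ideal. The description of \eqref{eq:coeq} then gives
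\begin{equation}\label{eq:quot}
\wT_{n+1}W_{[n+1]}=\wT_nW_{[n]}\big/\big\langle\mathrm{Im}(\id-\iota_n\circ b_n)\big\rangle ,
\end{equation}
and this image is $\Ker(b_n)$ when $W_{[n+1]}\in\M_{n+1}$. We sometimes use element notation as shorthand for identities between morphisms.

\section{Splittings of the Monadic Decomposition}\label{sec:2}

\begin{theorem}\label{thm:split}
The following are equivalent.
\begin{enumerate}
\item[(a)] The monadic decomposition of $R$ has a splitting.
\item[(b)] There are a functor $F:\A\to\A'$ preserving coequalizers, a functor $N:\B\to\A'$, and bijections $\Hom_{\A'}(FLX,NB)\cong\Hom_\B(X,B)$ natural in $X,B\in\B$.
\end{enumerate}
If $\A$ has colimits of sequences and $R$ preserves them, they are also equivalent to:
\begin{enumerate}
\item[(c)] There is a functor $N:\B\to\A$ such that $RN\cong\id_\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Denote the bijections by $\varphi$ and set $\theta_0:=\varphi^{-1}(\id):FL\to N$. Suppose we have built $\Gamma_n:\B\to\B_{[n]}$ and a natural transformation $\theta_n:FS_n\to N$ with $\theta_n\circ F\pi_n=\theta_0$. Define
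\[
\gamma_n:=\varphi(\theta_n\circ F\epsilon S_n):RS_n\to\id .
\]
Since $\epsilon S_n\circ L\iota_n=\pi_n$, naturality of $\varphi$ gives $\gamma_n\circ\iota_n=\varphi(\theta_0)=\id$. By Theorem \ref{thm:AM}, $\Gamma_n$ takes values in $\B_n$. Set $\Gamma_{n+1}B:=(\Gamma_nB,\gamma_nB)$. We have
\[
\varphi(\theta_n\circ F\pi_n\circ FL\gamma_n)=\varphi(\theta_0)\circ\gamma_n=\gamma_n=\varphi(\theta_n\circ F\epsilon S_n).
\]
As $F$ preserves \eqref{eq:coeq}, there is a unique $\theta_{n+1}$ with $\theta_{n+1}\circ F\pi_{n,n+1}=\theta_n$. It is natural by uniqueness, and the induction continues.

(a)$\Rightarrow$(b). By \eqref{eq:factor}, the transition maps of the sequence $(RS_nB)_n$ factor as
\[
RS_nB\xrightarrow{\ \gamma_n\ }B\xrightarrow{\ \iota_{n+1}\ }RS_{n+1}B,
\]
and $\gamma_n\circ\iota_n=\id$. Hence the $\gamma_n$ exhibit $B$ as a colimit of this sequence, and every functor preserves that colimit. Let $\A'$ be the category of sequences $A_0\to A_1\to\cdots$ in $\A$, with
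\[
\Hom((A_i),(A'_j)):=\varprojlim_i\varinjlim_j\Hom(A_i,A'_j).
\]
Let $F$ send an object to the constant sequence. It preserves coequalizers, because sequential colimits of sets commute with equalizers. For $NB:=(S_nB)_n$ we get
\[
\Hom(FLX,NB)\cong\varinjlim_n\Hom(X,RS_nB)\cong\Hom(X,B).
\]

Under the extra assumption, $NB:=\varinjlim_nS_nB$ proves (a)$\Rightarrow$(c) in the same way. For (c)$\Rightarrow$(b), take $F=\id$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.1]{AM2} one assumes that $F$ preserves coequalizers and that $FL$ has a right adjoint $R'$. One further assumes that $R'$ preserves regular epimorphisms and certain coequalizers, and that the monad $R'FL$ is augmented. When $R'$ exists, the bijections in (b) just amount to an isomorphism $R'N\cong\id$, and no exactness of $R'$ is needed.

For instance, let $\M$ be admissible and let $F$ be the forgetful functor from $\Bialg(\M)$ to augmented algebras. Then (b) holds with $NV:=\mathbf 1\oplus V$, the product being zero on $V$. The resulting $\gamma_n$ is the projection onto $V$, so this is the splitting of \cite[Section 6]{AM2}.
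\end{remark}

\begin{example}
An augmentation alone does not give a splitting. Let $R$ be the forgetful functor from torsion-free $\Bbbk[z]$-modules to $\Vec$. The monad $\Bbbk[z]\otimes(-)$ is augmented by $z\mapsto0$. Here $\B_1$ consists of all $\Bbbk[z]$-modules and $L_1$ divides by the torsion. Any choice of $\Gamma_1$ gives $S_1\Bbbk=0$, so $\iota_1$ has no retraction.
\end{example}

Iterated partial operations are a standard source of long towers, see \cite{MS,AHT} and the recent account \cite{KN}. We adjust them so as to control the rank independently of the length.

\begin{theorem}\label{thm:pairs}
Let $1\leq\kappa\leq\ell\leq\infty$. There is an adjunction $L\dashv R:\A\to\Vec$, satisfying the hypotheses of \cite[Theorem 5.1]{AM2}, such that every non-zero vector space has combinatorial rank $\kappa$, while $\ell(R)=\ell$. Moreover $(L_n,R_n)$ is not idempotent for any $n<\ell$.
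\end{theorem}

\begin{proof}
Set $\lambda_i=0$ if $i+1<\kappa$, and $\lambda_i=1$ otherwise. For $n\leq\ell$, let $\E_n$ be the category of vector spaces $X$ with linear maps $f_i:X_i\to X$ for $0\leq i<n$, where
\[
X_0=X,\qquad X_{i+1}=\{x\in X_i\mid f_i(x)=\lambda_ix\}.
\]
Morphisms are the linear maps commuting with the $f_i$. Let $\A:=\E_\ell$. It is essentially algebraic, hence cocomplete \cite[Section 3.D]{AR}. Let $R_n:\A\to\E_n$ be the forgetful functor and $R:=R_0$.

We have $LX=\Bbbk[z]\otimes X$, with $f_0$ the multiplication by $z$ and $(LX)_1=0$. The algebras over $RL$ form $\E_1$. For $1\leq n<\ell$ and $X\in\E_n$, set
\[
L_nX:=X\oplus(\Bbbk[z]\otimes X_n),
\]
where $f_0$ acts as $z$ on the second summand and $f_n(x):=1\otimes x$. Since $z-\lambda_0$ is injective, $(L_nX)_i=X_i$ for $1\leq i\leq n$, and $(L_nX)_{n+1}=0$. Thus $L_nX\in\A$. A morphism $\phi:X\to R_nY$ extends uniquely to $L_nX$ by $z^j\otimes x\mapsto f_0^jf_n\phi(x)$. So $L_n\dashv R_n$.

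A retraction $b:R_nL_nX\to X$ of the unit in $\E_n$ amounts to the linear map $X_n\to X$, $x\mapsto b(1\otimes x)$. The associativity law is automatic. Indeed, it need only be checked on the new generators $1\otimes x$ of $L_nR_nL_nX$, where $x\in(L_nX)_n=X_n$, and there both sides give $b(1\otimes x)$. Hence $\B_n\cong\E_n$ for all finite $n\leq\ell$. For $n<\ell$, the unit $\eta_nX$ is invertible exactly when $X_n=0$.

The object $X=\Bbbk$ of $\A$ with $f_i=\lambda_i$ has $X_n\neq0$ for all $n$. So for $n<\ell$ the transformation $\eta_nR_n$ is not invertible, that is, $(L_n,R_n)$ is not idempotent. Therefore $\ell(R)=\ell$.

Let $N:\Vec\to\A$ endow a space with the zero operations. It has the left adjoint $FX:=X/\sum_i\mathrm{Im}(f_i)$, and $FL\cong\id$. Thus the hypotheses of \cite[Theorem 5.1]{AM2} hold with $L'=FL$ and $R'=\id$. The resulting $\gamma_n$ factors through $FS_n$, so $\Gamma_n=R_nN$. Finally $(NV)_n=V$ for $n<\kappa$, and $(NV)_\kappa=0$ if $\kappa$ is finite. So $V\neq0$ has rank $\kappa$.
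\end{proof}

\section{A t-structure on Strict Polynomial Functors}\label{sec:3}

In this section and the next, $\Bbbk$ has characteristic $p>0$, and
\[
\delta:=2(p-1).
\]

Let $\PP^n$ be the category of strict polynomial functors of degree $n$ with values in arbitrary vector spaces \cite{FS}. We call $n$ the \emph{weight}. This is the module category of a Schur algebra, and it has finite global dimension \cite{To}. Set $\PP:=\prod_n\PP^n$, and write $X^n$ for the component of weight $n$ of an object $X$.

We denote the divided, symmetric and exterior powers by $D^n$, $\Sym^n$ and $\wedge^n$. The functors $D^\lambda=D^{\lambda_1}\otimes\cdots\otimes D^{\lambda_r}$ are projective generators, and $\Hom(D^\lambda,F)$ is the component of multidegree $\lambda$ of $F(\Bbbk^r)$. Dually, the $\Sym^\lambda$ are injective, and $\Hom(F,\Sym^n)\cong F(\Bbbk)^*$ for $F\in\PP^n$. The Frobenius twist $F\mapsto F^{(1)}$ is exact, fully faithful and symmetric monoidal, and it multiplies weights by $p$. The iterated twists $I^{(r)}$ of the identity functor are simple.

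Let $\T$ be the unbounded derived category of $\PP$. It is symmetric monoidal, and the functors of finite length are compact generators. We write $\mathrm H^j(X)\in\PP$ for the ordinary cohomology of a complex, and $\Hom^*$ for graded morphisms in $\T$.

We use the K\"unneth formulas of \cite[Theorem 1.7]{FFSS}. Let $A^n$ be $D^n$ or $D^{n(1)}$. Then $f\otimes g\mapsto(f\otimes g)\circ\Delta$ gives an isomorphism
\begin{equation}\label{eq:K1}
\bigoplus_{a+b=n}\Hom^*(A^a,X)\otimes\Hom^*(A^b,Y)\cong\Hom^*(A^n,X\otimes Y).
\end{equation}
The same holds for a tensor product of such functors, by comultiplying every factor. The formula extends from functors of finite length to all $X,Y\in\T$, since both sides are homological and preserve coproducts in each variable. For $X,Y$ of finite length we also have
\begin{equation}\label{eq:K2}
\Hom^*(X\otimes Y,D^n)\cong\bigoplus_{a+b=n}\Hom^*(X,D^a)\otimes\Hom^*(Y,D^b).
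\end{equation}

The next lemma belongs to the computations of \cite[Section 5]{FFSS}. We include a proof by bar complexes, a method developed in \cite{Tou}.

\begin{lemma}\label{lem:ext}
The space $\Ext^j(D^{m(1)},D^{pm})$ has dimension one for $j=\delta m$, and is zero otherwise. The comultiplication $D^{pm}\to D^{pi}\otimes D^{p(m-i)}$ induces an isomorphism on $\Ext^*(D^{m(1)},-)$.
\end{lemma}

\begin{proof}
For a graded algebra $A$, let $\mathrm{Bar}^n(A)$ be the weight $n$ part of its reduced bar complex. We place $A^{\lambda_1}\otimes\cdots\otimes A^{\lambda_r}$, where $\lambda_i>0$, in cohomological degree $n-r$. By Koszul duality, $\mathrm{Bar}^n(\Sym)$ is a resolution of $\wedge^n$, and $\mathrm{Bar}^n(\wedge)$ is a resolution of $D^n$.

The spaces $\Hom(D^{m(1)},\Sym^{pm})$ have dimension one. Evaluation at $\Bbbk$ shows that they form a polynomial algebra $\Bbbk[a]$ under convolution. By \eqref{eq:K1}, applying $\Hom(D^{m(1)},-)$ to the injective resolution $\mathrm{Bar}^{pm}(\Sym)$ gives the degree $m$ part of the bar complex of $\Bbbk[a]$. So $\Ext^*(D^{m(1)},\wedge^{pm})$ vanishes for $m\geq2$. For $m=1$ it is one-dimensional, in degree $p-1$.

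By \eqref{eq:K1} again, $\Ext^*(D^{m(1)},-)$ vanishes on every summand of $\mathrm{Bar}^{pm}(\wedge)$ except $(\wedge^p)^{\otimes m}$. This summand sits in degree $m(p-1)$, and it contributes one dimension in Ext-degree $m(p-1)$. This proves the first claim. The deconcatenation map
\[
\mathrm{Bar}^{pm}(\wedge)\to\mathrm{Bar}^{pi}(\wedge)\otimes\mathrm{Bar}^{p(m-i)}(\wedge)
\]
lifts the comultiplication of $D$, and it is the identity on $(\wedge^p)^{\otimes m}$ up to sign. This proves the second claim.
\end{proof}

Define a coproduct-preserving functor $\Theta:\PP\to\T$ by
\[
\Theta F:=F^{(1)}[-\delta m]\qquad\text{for }F\in\PP^m.
\]
It is fully faithful, and it is symmetric monoidal because $\delta$ is even. Consider the set of compact objects
\[
\G:=\{D^\lambda\otimes\Theta D^\mu\},
\]
where $\lambda$ and $\mu$ run over finite, possibly empty, sequences of positive integers. Let $\T^{\leq0}$ be the smallest full subcategory that contains $\G$ and is closed under $[1]$, extensions and coproducts. By \cite[Theorem A.1]{AJS}, a subcategory generated in this way by compact objects is the aisle of a t-structure. Its coaisle is
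\[
\T^{\geq0}=\{X\mid\Hom(G[i],X)=0\text{ for all }G\in\G,\ i>0\}.
\]
We denote the heart by $\HH$. The symbols $\T^{\leq n}$ and $\T^{\geq n}$ always refer to this t-structure.

\begin{proposition}\label{pro:heart}
The abelian category $\HH$ is closed under tensor products and coproducts in $\T$. It is $\Bbbk$-linear, symmetric and admissible. It decomposes by weight as $\prod_n\HH^n$, with $\HH^0=\Vec$.
\end{proposition}

\begin{proof}
The set $\G$ is closed under tensor products up to isomorphism, hence so is $\T^{\leq0}$. By \eqref{eq:K1}, for $G\in\G$ the space $\Hom^*(G,X\otimes Y)$ is a sum of spaces $\Hom^*(G',X)\otimes\Hom^*(G'',Y)$ with $G',G''\in\G$. So $\T^{\geq0}$ is closed under tensor products too. It is closed under coproducts, because the objects of $\G$ are compact.

For $X\in\HH$, the functor $X\otimes(-)$ is therefore t-exact. Thus it is exact on $\HH$, and it preserves coproducts. The objects of $\G$ are homogeneous, and the only one of weight $0$ is the unit $\Bbbk$. The remaining claims follow.
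\end{proof}

Finite projective resolutions show that
\begin{equation}\label{eq:aisle}
F\in\T^{\leq0}\quad\text{and}\quad\Theta F\in\T^{\leq0}\qquad\text{for all }F\in\PP.
\end{equation}
Moreover, for $X\in\HH^n$ we have
\begin{equation}\label{eq:range}
\mathrm H^j(X)=0\qquad\text{unless }0\leq j\leq\delta n/p.
\end{equation}
The upper bound holds on $\G$, hence on $\T^{\leq0}$. The lower bound comes from testing against the $D^\lambda$.

\begin{lemma}\label{lem:theta}
The functor $\Theta$ is an exact embedding of $\PP$ into $\HH$. Its essential image $\Theta\PP$ is closed under subobjects and quotients.
\end{lemma}

\begin{proof}
Let $F\in\PP^m$, and let $G=D^\lambda\otimes\Theta D^\mu$ have weight $pm$. Then $|\mu|\leq m$, with equality only if $\lambda$ is empty, and
\[
\Hom(G[i],\Theta F)=\Ext^{\delta(|\mu|-m)-i}(D^\lambda\otimes D^{\mu(1)},F^{(1)}).
\]
This is zero for $i>0$. So $\Theta F\in\HH$, and $\Theta$ is exact since it sends short exact sequences to triangles. The group is also zero for $i=0$, unless $G=\Theta D^\mu$.

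Let $X\subseteq\Theta F$ be a subobject in $\HH$. Since $\Theta$ is exact and preserves coproducts, there is a largest $F'\subseteq F$ with $\Theta F'\subseteq X$. Set $Z:=X/\Theta F'\subseteq\Theta(F/F')$.

For $G\in\G$, the functor $\Hom(G,-)$ is left exact on $\HH$. So $\Hom(G,Z)=0$ unless $G=\Theta D^\mu$. The image of a morphism $\Theta D^\mu\to Z$ has the form $\Theta(F''/F')$ with $\Theta F''\subseteq X$, and it is zero by maximality. Hence $Z\in\T^{\geq1}\cap\T^{\leq0}=0$, that is, $X=\Theta F'$. Closure under quotients follows by exactness.
\end{proof}

Consider now the functor
\[
\Phi:\HH\to\Vec,\qquad\Phi X:=\bigoplus_{m\geq0}\Hom(\Theta D^m,X).
\]
It is left exact and preserves coproducts. For $X\in\HH$, the space $\Hom^*(\Theta D^m,X)$ has no negative part. So the degree zero part of \eqref{eq:K1} makes $\Phi$ a strong symmetric monoidal functor. In particular $\Phi$ sends bialgebras to bialgebras. Since $\Phi\Theta F=F(\Bbbk)$, the functor $\Phi$ is exact on $\Theta\PP$.

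A \emph{divided power sequence} in a $\Bbbk$-bialgebra is an infinite sequence $(y_m)_{m\geq0}$ with $y_0=1$ and $\Delta y_m=\sum_{i=0}^my_i\otimes y_{m-i}$. It is \emph{trivial} if $y_m=0$ for all $m>0$.

\begin{proposition}\label{pro:D}
The commutative bialgebra $D=\bigoplus_nD^n$ lies in $\HH$. For $V:=D^1$, the canonical morphism $\wT V\to D$ is an epimorphism in $\HH$. The bialgebra $\Phi D$ contains a non-trivial divided power sequence.
\end{proposition}

\begin{proof}
By \eqref{eq:K2} and Lemma \ref{lem:ext}, the space $\Hom^*(G,D^n)$ is concentrated in degree $0$ for every $G\in\G$. Hence $D^n\in\HH$.

The multiplication $V^{\otimes n}\to D^n$ is an epimorphism in $\HH$ if its cone lies in $\T^{\leq-1}$. The cone is an extension of $Q$ by $K[1]$, where $K$ and $Q$ are the kernel and the cokernel computed in $\PP$. By \eqref{eq:aisle}, $K[1]\in\T^{\leq-1}$.

To treat $Q$, let $J\subseteq D$ be the subalgebra generated by $V$ in $\PP$. It is the truncated polynomial algebra. The usual basis of divided powers shows that $D$ is objectwise free over $J$, with $D/J^{\geq1}D\cong D^{(1)}$. So the ideals $J^{\geq a}D$ filter $D$ with quotients $J^a\otimes D^{(1)}$. Hence $Q=D^n/J^n$ has a finite filtration with quotients
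\[
J^{n-pm}\otimes D^{m(1)}=(J^{n-pm}\otimes\Theta D^m)[\delta m],\qquad m\geq1.
\]
These lie in $\T^{\leq-1}$, and so does $Q$.

By Lemma \ref{lem:ext}, each $\Phi D^{pm}$ is a line, and the maps $\Phi D^{pm}\to\Phi D^{pi}\otimes\Phi D^{p(m-i)}$ are bijective. Choose $0\neq y_1\in\Phi D^p$. Let $y_m\in\Phi D^{pm}$ be the element whose iterated coproduct has component $y_1^{\otimes m}$ in $(\Phi D^p)^{\otimes m}$. By coassociativity, $(y_m)$ is a divided power sequence.
\end{proof}

\section{An Object of Infinite Combinatorial Rank}\label{sec:4}

From now on, subobjects and quotients of objects of $\HH$ are taken in $\HH$. The first lemma locates the higher primitives.

\begin{lemma}\label{lem:prim}
Let $C$ be a commutative quotient bialgebra of $\wT V$ in $\HH$. Then $(PC)^n\in\Theta\PP$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the endofunctor of $\PP$ given by $(\Sigma F)(E)=F(E\oplus E)$. It is exact and symmetric monoidal, and it is adjoint to itself by the sum-diagonal adjunction \cite[(1.7.1)]{FFSS}. The induced endofunctor of $\T$ sends each object of $\G$ to a finite sum of objects of $\G$. Hence it preserves $\T^{\leq0}$ and, by adjunction, $\T^{\geq0}$. So it restricts to an exact symmetric monoidal endofunctor of $\HH$.

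The inclusions and projections of $E\oplus E$ give monoidal transformations $i_1,i_2:\id\to\Sigma$ and $q_1,q_2:\Sigma\to\id$. Here $q_ai_a=\id$, while for $a\neq b$ the composite $q_ai_b$ is the projection onto weight $0$. Define
\[
\alpha:=\mathrm{mult}\circ(i_1\otimes i_2):C\otimes C\to\Sigma C,\qquad
\beta:=(q_1\otimes q_2)\circ\Delta:\Sigma C\to C\otimes C.
\]
Then $\beta\alpha=\id$. The algebra $\Sigma C$ is commutative and is generated by the image of $\Sigma V=V\oplus V$, so $\alpha$ is an epimorphism. Therefore $\alpha\beta=\id$.

Put $X:=(PC)^n$. On $\Sigma X$ we have $\beta=q_1\otimes1+1\otimes q_2$, whence
\[
\id_{\Sigma X}=i_1q_1+i_2q_2.
\]
The same identity holds for each functor $F=\mathrm H^j(X)$. It says that $F(E\oplus E)$ has no component of bidegree $(a,b)$ with $a,b>0$. Thus $\Hom(D^\lambda,F)=0$ whenever $\lambda$ has at least two positive parts.

It follows that, in $\PP$, the functor $F$ is a quotient of a sum of copies of $D^n$ modulo decomposable elements. That quotient of $D^n$ is $I^{(r)}$ if $n=p^r$, and is zero otherwise. So either $X=0$, or $n=p^r$ with $r\geq1$ and each $\mathrm H^j(X)$ is a sum of copies of $I^{(r)}$.

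In the second case set $m:=p^{r-1}$. By \eqref{eq:range} there is a least $j$ with $\mathrm H^j(X)\neq0$. As $I^{(r)}$ is a quotient of $D^{m(1)}$ in $\PP$, we get
\[
\Hom((\Theta D^m)[\delta m-j],X)=\Hom(D^{m(1)},\mathrm H^j(X))\neq0.
\]
Hence $j\geq\delta m$. By \eqref{eq:range}, $X$ is concentrated in cohomological degree $\delta m$. So it is a sum of copies of $\Theta I^{(r-1)}$.
\end{proof}

The next two lemmas are variants of classical facts on Hopf algebras, compare \cite[Section 4]{MM}.

\begin{lemma}\label{lem:kernel}
Let $C$ be a commutative bialgebra in $\HH$ with $C^0=\Bbbk$, and let $K$ be a subbialgebra. Let $\pi:C\to\overline C:=C/CK^{\geq1}$ be the projection. Then $K$ is the equalizer of the morphisms $\rho:=(\pi\otimes\id)\circ\Delta$ and $x\mapsto1\otimes x$ from $C$ to $\overline C\otimes C$.
\end{lemma}

\begin{proof}
The equalizer $E$ contains $K$, and $\rho(xk)=\rho(x)(1\otimes k)$ for $k$ in $K$. Set $F_j:=CK^{\geq j}$, and let $\rho_j:C\to\overline C\otimes C^j$ be the corresponding component of $\rho$. Then $\rho_j$ vanishes on $F_{j+1}$.

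The multiplication induces an epimorphism $\overline C\otimes K^j\to F_j/F_{j+1}$. Its composite with $\rho_j$ is the inclusion $\overline C\otimes K^j\to\overline C\otimes C^j$. So $\rho_j$ is a monomorphism on $F_j/F_{j+1}$.

For $j<n$, the morphism $\rho_j$ vanishes on $E^n$. Starting from $F_0=C$, we obtain $E^n\subseteq F_n$ by induction. The component of weight $n$ of $F_n$ is $K^n$.
\end{proof}

\begin{lemma}\label{lem:dp}
In a $\Bbbk$-bialgebra $K$ generated by primitive elements, every divided power sequence is trivial.
\end{lemma}

\begin{proof}
Let $f\in K^*$ with $f(1)=0$. The convolution power $f^p$ sends a product $x_1\cdots x_n$ of primitives to $\sum f(x_{I_1})\cdots f(x_{I_p})$. Here the sum runs over the ordered partitions of $\{1,\ldots,n\}$ into $p$ non-empty blocks, and $x_I$ is the increasing product over $I$. The cyclic group of order $p$ permutes these partitions freely and preserves the summands. Hence $f^p=0$.

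A divided power sequence gives an algebra map $K^*\to\Bbbk[[z]]$, $f\mapsto\sum_mf(y_m)z^m$. Since $\Bbbk[[z]]$ is a domain, this map kills every $f$ with $f(1)=0$. So $y_m\in\Bbbk1$. As $\varepsilon(y_m)=0$ for $m>0$, the sequence is trivial.
\end{proof}

\begin{theorem}\label{thm:infinite}
The object $V$ of the symmetric category $\HH$ has infinite combinatorial rank with respect to $(\wT,P)$. In particular $\ell(\HH)=\infty$.
\end{theorem}

\begin{proof}
Define commutative quotient bialgebras of $\wT V$ by
\[
C_0:=D,\qquad Q_n:=\bigoplus_{j\geq2}(PC_n)^j,\qquad C_{n+1}:=C_n/\langle Q_n\rangle .
\]
We claim that the divided power sequence of Proposition \ref{pro:D} has non-trivial image in every $\Phi C_n$.

Let $K_n\subseteq C_n$ be the image of $\wT Q_n$. By Lemma \ref{lem:prim}, $Q_n$ lies in $\Theta\PP$, and hence so does $\wT Q_n$. By Lemma \ref{lem:theta}, so does $K_n$. Since $\Phi$ is exact on $\Theta\PP$, the bialgebra $\Phi K_n$ is a quotient of $\Phi\wT Q_n\cong\wT\Phi Q_n$. Thus it is generated by primitive elements.

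Apply the left exact monoidal functor $\Phi$ to Lemma \ref{lem:kernel}, for the projection $\pi:C_n\to C_{n+1}$. This gives
\[
\Phi K_n=\{y\in\Phi C_n\mid(\Phi\pi\otimes\id)\Delta y=1\otimes y\}.
\]
A divided power sequence of $\Phi C_n$ that becomes trivial in $\Phi C_{n+1}$ therefore lies in $\Phi K_n$. It is then already trivial, by Lemma \ref{lem:dp}. The claim follows by induction.

We now compare $C_n$ with $S_nV$. The latter is a quotient of $\wT V$, and $\gamma_n:PS_nV\to V$ is a retraction that preserves weights. So $\Ker(\gamma_n)=\bigoplus_{j\geq2}(PS_nV)^j$. By \eqref{eq:quot} and induction, the epimorphism $\wT V\to D$ induces epimorphisms $S_nV\to C_n$. They are the identity of $V$ in weight one.

Suppose that $\kappa(V)=n<\infty$, so that $S_nV$ has no primitives of weight at least two. By induction on $j$, the iterated comultiplications $(S_nV)^j\to V^{\otimes j}$ are then monomorphisms. They factor through the epimorphisms $(S_nV)^j\to C_n^j$, so $C_n^j$ embeds in $V^{\otimes j}$.

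But $\Phi V=0$, since no $\Theta D^m$ has weight one. Hence $\Phi C_n^j\subseteq(\Phi V)^{\otimes j}=0$ for all $j>0$. This contradicts the claim.
\end{proof}

\section{Monadic Length of Symmetric Monoidal Categories}\label{sec:5}

For $d\geq0$, let $\HH\langle d\rangle:=\prod_{n\leq d}\HH^n$, where components of weight greater than $d$ are discarded from tensor products. This is again a $\Bbbk$-linear, abelian, symmetric and admissible category.

The truncation functors from $\HH$ and from $\HH\langle d+1\rangle$ to $\HH\langle d\rangle$ are exact and symmetric monoidal, and they preserve coproducts. So they commute with $\wT$, with $P$ and with the quotients \eqref{eq:quot}. Hence they act on the objects $W_{[n]}$, compatibly with $\wT_n$ and $\iota_n$.

\begin{lemma}\label{lem:step}
We have $\ell(\HH\langle0\rangle)=1$ and $\ell(\HH\langle d+1\rangle)\leq\ell(\HH\langle d\rangle)+1$.
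\end{lemma}

\begin{proof}
In any non-zero symmetric admissible category the length is at least one, because $\wT(\mathbf1\oplus\mathbf1)$ contains a non-zero primitive commutator of degree two.

Recall that $\HH\langle0\rangle=\Vec$. For every restricted Lie algebra $\mathfrak g$, the map $\mathfrak g\to Pu(\mathfrak g)$ into the primitives of the restricted enveloping algebra is bijective \cite[Theorem 6.11]{MM}. Taking $\mathfrak g$ free, we see that $P\wT$ is the free restricted Lie algebra monad. So $\Vec_1$ is the category of restricted Lie algebras, $\wT_1=u$, and $\eta_1$ is invertible.

Now let $N:=\ell(\HH\langle d\rangle)$, which is finite by induction and at least one. Take an object $(W_{[N]},b)$ of $\HH\langle d+1\rangle_{N+1}$, and set
\[
C:=\wT_NW_{[N]},\qquad Z:=\Ker(b),\qquad\overline C:=C/\langle Z\rangle=\wT_{N+1}(W_{[N]},b).
\]
Then $PC=\iota_N(W)\oplus Z$. To see that $\iota_{N+1}$ is invertible, we have to show that $P\overline C=PC/Z$.

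Since $\iota_N$ is a split monomorphism, Theorem \ref{thm:AM} shows that the truncation of $W_{[N]}$ lies in $\HH\langle d\rangle_N$. So $\iota_N$ is invertible in weights at most $d$, and $Z$ has weight $j:=d+1$. Thus $C$ and $\overline C$ agree in lower weights, and only weight $j$ has to be considered.

As $N\geq1$, the morphism $b$ is a morphism of $P\wT$-algebras. It therefore preserves brackets, so $[PC,Z]\subseteq Z$. The ordinary bialgebra $C^0$ is generated by primitives. Hence it has an antipode $s$, and $\langle Z\rangle=ZC^0$.

The component $\rho:C^j\to C^j\otimes C^0$ of $\Delta$ makes $C^j$ a Hopf module over $C^0$. As usual,
\[
\Pi:=\mathrm{mult}\circ(\id\otimes s)\circ\rho
\]
is an idempotent whose image is the subobject $E$ of coinvariants. We have $\Pi(za)=z\varepsilon(a)$ for $z$ in $Z$ and $a$ in $C^0$, so $\Pi(ZC^0)=Z$. Since $\Pi$ is compatible with $C\to\overline C$, the coinvariants of $\overline C^j$ are $E/Z$.

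Finally, $C$ is cocommutative, being a quotient of $\wT W$ in a symmetric category. Hence
\[
(PC)^j=\Ker\Big(E\xrightarrow{\ \Delta\ }\bigoplus_{0<a<j}C^a\otimes C^{j-a}\Big).
\]
The same formula, with $E/Z$ in place of $E$ and with the same target, computes $(P\overline C)^j$. So $(P\overline C)^j=(PC)^j/Z$.
\end{proof}

In characteristic zero, the classical Eulerian idempotent gives the answer.

\begin{proposition}\label{pro:zero}
If $\M\neq0$ is $\mathbb Q$-linear, symmetric and admissible, then $\ell(\M)=1$.
\end{proposition}

\begin{proof}
For $(W,b)\in\M_1$, the bialgebra $C:=\wT_1(W,b)$ is the coequalizer of the reflexive pair
\[
\wT b,\ \epsilon\wT W:\ \wT P\wT W\rightrightarrows\wT W.
\]
This is also a coequalizer in $\M$. By Beck's argument, $\eta_1(W,b)$ is invertible if $P$ preserves it.

On a tensor bialgebra $\wT X$, set $J:=\id-u\varepsilon$, where $u$ is the unit. The convolution power $J^n$ vanishes on $X^{\otimes m}$ for $n>m$. So we can define
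\[
g:=\sum_{n\geq1}\frac{(-1)^n}{n+1}J^n,\qquad e:=\log(u\varepsilon+J)=J+g*J.
\]
The morphism $e$ takes values in $P\wT X$. Indeed, in degree $m$ this is a set of identities in the rational group algebra of the symmetric group \cite[Section 3.2]{Re}, so it holds in $\M$. Since $g$ and $J$ kill the unit, $e$ is the identity on primitives. Thus $P\wT X$ is the image of the idempotent $e$, and it is the direct sum of its homogeneous components $P^n$.

Take $X=W$. Both morphisms of the pair send each summand $P^{n_1}\otimes\cdots\otimes P^{n_m}$ of $\wT P\wT W$ into a single tensor power of $W$. They commute with polynomials in $J$, hence with $e$ and $g$. So $e$ and $g$ descend to $C$. There again $e$ takes values in the primitives and $e=J+g*J$, so $e$ is a projection onto $PC$.

The image of our diagram under $P$ is thus a retract of a coequalizer diagram in $\M$. It is therefore a coequalizer.
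\end{proof}

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be a field.
\begin{enumerate}
\item[1)] If $\mathrm{char}(\Bbbk)=0$, then $P:\Bialg(\M)\to\M$ has monadic length one for every non-zero $\Bbbk$-linear symmetric admissible category $\M$.
\item[2)] If $\mathrm{char}(\Bbbk)>0$, then for every $N\in\{1,2,\ldots\}\cup\{\infty\}$ there is a $\Bbbk$-linear abelian symmetric admissible category $\M$ for which $P$ has monadic length exactly $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1) is Proposition \ref{pro:zero}. The case $N=\infty$ of 2) is Theorem \ref{thm:infinite}.

Fix $n$. By Theorem \ref{thm:infinite}, the split monomorphism $\iota_n:V\to PS_nV$ fails to be invertible in some weight $d$. By Theorem \ref{thm:AM}, the truncation of $\Gamma_nV$ lies in $\HH\langle d\rangle_n$, and its unit is not invertible. So $\ell(\HH\langle d\rangle)>n$.

The sequence $d\mapsto\ell(\HH\langle d\rangle)$ is therefore unbounded. By Lemma \ref{lem:step}, it starts at $1$ and increases by at most one at each step. Hence it takes every positive integer value.
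\end{proof}

\section{Conclusions}\label{sec:6}

Theorems \ref{thm:main} and \ref{thm:pairs} answer problems (I) and (II) in the settings in which they were posed in \cite{AM2}. Two narrower questions are not decided here.

First, the category $\HH$ is not rigid, since an object of positive weight has no dual. We do not know whether the monadic length is bounded on ind-completions of rigid symmetric tensor categories in positive characteristic.

Second, the adjunctions of Theorem \ref{thm:pairs} are built from partial operations and not from bialgebras. We do not know whether, for $(\wT,P)$ itself, a bound on the combinatorial ranks of all objects forces the monadic length to be finite.

\end{document}
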